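\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Logarithmic gluing and invariant measures]{Gluing at logarithmic distance does not force an invariant measure}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We show that every non-amenable countable group has a shift of finite
  type that carries no invariant probability measure, and in which any
  two finite patterns can be glued at a distance logarithmic in their
  size. For shifts of finite type over free groups the logarithm is
  optimal. We do not decide whether some group allows a bounded distance.
\end{abstract}

\maketitle

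\section{Introduction}

In their work on minimal flows without characteristic measures, Frisch,
Seward and Zucker~\cite[Section 2]{FSZ} pose the following problem: is
there a countable group $G$ with a {\em strongly irreducible} subshift
that has no invariant probability measure? A subshift is a non-empty
closed set $X \subseteq A^G$, with $A$ finite, that is invariant under
the action $[gx](h) = x(g^{-1}h)$. Sets $E,F \subseteq G$ {\em can be
glued} in $X$ if for all $x,y \in X$ some $z \in X$ agrees with $x$ on
$E$ and with $y$ on $F$. Fix a finite symmetric set $S \subseteq G$
containing the identity, and let $d$ be its left-invariant word metric,
which is infinite between different cosets of $\langle S \rangle$. The
{\em gap} $\gamma(n)$ of $X$ is the least $R$ such that $E$ and $F$ can
be glued whenever $|E|+|F| \leq n$ and $d(E,F) \geq R$. By compactness,
$X$ is strongly irreducible exactly when $\gamma$ is bounded for some
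$S$.

Strongly irreducible subshifts are the starting point of the generic
constructions of minimal and proximal flows in~\cite{FTV,GTWZ,FSZ}, and
the problem asks whether such constructions can exclude invariant
measures. Frisch, Seward and Zucker come closest with the subshift of
paradoxical decompositions of the free group of rank two. It has no
invariant measure, and they show that {\em connected} sets can be glued
in it at a bounded distance, but also that it is not strongly
irreducible. Slowly growing gaps have been studied over $\Z$ by
Pavlov~\cite{Pavlov} and over $\Z^2$ by Gangloff and Sablik~\cite{GS}.
The counterpart of strong irreducibility for actions on compact metric
spaces is {\em weak specification} (see Chung and Li~\cite{CL}).

We do not solve the problem as posed. We show that examples exist, over
every non-amenable group, under either of two relaxations: a gap of at
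most $2\log_2 n+7$ for arbitrary sets, or weak specification. Each of
these therefore gives a characterization of amenability
(Theorem~\ref{thm:amenable}). We then show that the logarithm is a true
threshold. Call a gap {\em sublogarithmic} if
$\liminf_n \gamma(n)/\log n = 0$ for some $S$. Over a free group, every
shift of finite type with a sublogarithmic gap has an invariant
probability measure (Theorem~\ref{thm:free}). Finally, over a product of
two free groups, we show that every subshift with a sublogarithmic gap,
and so every strongly irreducible one, has an invariant finitely
additive {\em signed} measure of total mass one
(Theorem~\ref{thm:product}). We do not know if it can be chosen positive.

\section{Proofs}

Let $G$ be a non-amenable countable group. By F{\o}lner's criterion there
are a finite symmetric set $S_0 \ni 1$ and an $\varepsilon > 0$ such that
$|BS_0| \geq (1+\varepsilon)|B|$ for all finite $B \subseteq G$. Let $S$
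be a power of $S_0$ for which
\begin{align}
  \label{eq:expansion}
  |BS| \geq 8|B| \quad \text{for all finite } B \subseteq G.
\end{align}

Place two tokens on each element of $G$. The subshift of paradoxical
decompositions records the ways of moving each token by an element of
$S$ so that no two tokens land on the same site:
\begin{align*}
  X = \left\{(x_1,x_2) \in (S \times S)^G \,:\,
  (g,j) \mapsto g\,x_j(g) \text{ is injective}\right\}.
\end{align*}
This is the example of~\cite{FSZ}, with a larger set of moves. It is of
finite type, and it is non-empty by~\eqref{eq:expansion} and Hall's
theorem.

We first work with tokens that can be split. For
$p \colon G \times \{1,2\} \times S \to [0,1]$, define the {\em load} at
$h \in G$ by
\begin{align*}
  \ell_p(h) = \sum_{j=1}^2 \sum_{s \in S} p(hs^{-1},j,s).
\end{align*}
Let $K$ be the set of all such $p$ with $\sum_s p(g,j,s)=1$ for all
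$g,j$ and $\ell_p(h) \leq 1$ for all $h$. It is compact, metrizable and
convex, and $G$ acts on it by $[gp](h,j,s)=p(g^{-1}h,j,s)$. We identify
$X$ with the set of $\{0,1\}$-valued points of $K$, and write $p(g)$ for
$p(g,\cdot,\cdot)$.

\begin{claim}
  \label{clm:no-measure}
  Neither $K$ nor $X$ has an invariant probability measure.
\end{claim}
\begin{proof}
  The barycenter of such a measure would be a point $p \in K$ for which
  $p(g)$ does not depend on $g$. Its load would then be
  $\sum_{j,s} p(1,j,s) = 2$ at every site.
\end{proof}

\begin{claim}
  \label{clm:light}
  There is a $p_* \in K$ whose load is at most $1/4$ at every site.
\end{claim}
\begin{proof}
  By~\eqref{eq:expansion} and Hall's theorem, we can assign eight
  elements of $gS$ to each $g \in G$, with no element assigned twice.
  Split the first token at $g$ equally among four of them, and the
  second equally among the other four.
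\end{proof}

To glue points of $K$ we pass through $p_*$. Mixing in some $p_*$ at one
site can overload the sites around it, and this is repaired by mixing in
a smaller amount nearby. The corrections never stop, but they decay
exponentially.

\begin{proposition}
  \label{prop:fractional}
  Let $E_1,\ldots,E_m \subseteq G$ be non-empty and pairwise disjoint,
  and let $p_1,\ldots,p_m \in K$. For $g \in E_i$, let $D(g)$ be the
  distance from $g$ to $\bigcup_{l \neq i} E_l$. Then there are
  $p \in K$ and $\psi \colon G \to [0,1]$ such that, for all $i$ and all
  $g \in E_i$,
  \begin{align*}
    p(g) = (1-\psi(g))\,p_i(g) + \psi(g)\,p_*(g)
    \quad\text{and}\quad
    \psi(g) \leq 4 \cdot 2^{-D(g)/2}.
  \end{align*}
\end{proposition}
\begin{proof}
  Let $P_i$ be the set of $g \in G$ for which $i$ is the least index
  minimizing $d(g,E_i)$. These sets partition $G$, and
  $E_i \subseteq P_i$. For $g \in P_i$ set
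  \begin{align*}
    \rho(g) &= d(g, G \setminus P_i),\\
    \psi(g) &= \min\{1,\, 4 \cdot 2^{-\rho(g)}\},\\
    p(g) &= (1-\psi(g))\,p_i(g) + \psi(g)\,p_*(g),
  \end{align*}
  with the convention $2^{-\infty}=0$. If $g \in E_i$ and $h \in P_l$
  with $l \neq i$, then $d(h,E_l) \leq d(h,E_i) \leq d(g,h)$, and so
  $D(g) \leq 2d(g,h)$. Thus $\rho(g) \geq D(g)/2$, which gives the bound
  on $\psi$.

  It remains to check that $\ell_p(h) \leq 1$ for every $h$. This load
  depends only on the values of $p$ on $hS$, a set of diameter at most
  $2$. If $hS$ meets two of the parts, then $\rho \leq 2$ and $\psi=1$ on
  all of $hS$, so $\ell_p(h) \leq 1/4$. Otherwise $hS \subseteq P_i$ for
  some $i$, and $\rho$ varies by at most $2$ on $hS$. If $t$ is the
  minimum of $\psi$ on $hS$, then $t \leq \psi \leq 4t$ there. Hence
  \begin{align*}
    \ell_p(h) \leq (1-t)\,\ell_{p_i}(h) + 4t\,\ell_{p_*}(h)
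    \leq (1-t)+t = 1. &\qedhere
  \end{align*}
\end{proof}

We return from $K$ to $X$ by random rounding.

\begin{claim}
  \label{clm:rounding}
  For each $p \in K$ there is a Borel probability measure $\nu$ on $X$
  such that $\nu\{z : z_j(g)=s\} = p(g,j,s)$ for all $g$, $j$ and $s$.
\end{claim}
\begin{proof}
  Let $B \subseteq G$ be finite. Consider the matrix with rows
  $B \times \{1,2\}$ and columns $BS$ whose entry at $((g,j),gs)$ is
  $p(g,j,s)$, all other entries being zero. Its rows sum to $1$ and its
  columns to at most $1$, so adding rows completes it to a doubly
  stochastic square matrix. By the Birkhoff--von Neumann theorem, it is
  the expectation of a random injection $B \times \{1,2\} \to BS$ that
  sends each $(g,j)$ into $gS$. Extend this arbitrarily outside $B$ to
  obtain a measure $\nu_B$ on $(S \times S)^G$.

  Let $\nu$ be a weak* limit point of the $\nu_B$ as $B$ increases to
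  $G$. It has the required marginals. The event that two given tokens
  collide is clopen, and is $\nu_B$-null for all large $B$. Hence
  $\nu(X)=1$.
\end{proof}

\begin{proposition}
  \label{prop:gap}
  Two non-empty sets $E,F \subseteq G$, finite or not, can be glued in
  $X$ whenever
  \begin{align}
    \label{eq:sum}
    \sum_{g \in E} 2^{-d(g,F)/2} + \sum_{g \in F} 2^{-d(g,E)/2}
    < \frac18.
  \end{align}
  In particular, the gap of $X$ satisfies $\gamma(n) \leq 2\log_2 n+7$.
\end{proposition}
\begin{proof}
  Condition~\eqref{eq:sum} implies that $E$ and $F$ are disjoint. Given
  $x,y \in X$, apply Proposition~\ref{prop:fractional} to the sets $E,F$
  and the points $x,y$. Choose $z \in X$ at random, according to the
  measure that Claim~\ref{clm:rounding} provides for the resulting $p$.

  For $g \in E$, each of the two tokens at $g$ moves as it does in $x$
  with probability at least $1-\psi(g)$. So $z(g) \neq x(g)$ with
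  probability at most $8 \cdot 2^{-d(g,F)/2}$. Likewise, for $g \in F$,
  we have $z(g) \neq y(g)$ with probability at most
  $8 \cdot 2^{-d(g,E)/2}$. By~\eqref{eq:sum}, with positive probability
  none of these events occurs.

  If $|E|+|F| \leq n$ and $d(E,F) > 2\log_2 n+6$, then~\eqref{eq:sum}
  holds. This gives the bound on $\gamma$.
\end{proof}

An action of $G$ on a compact metric space has {\em weak specification}
if for every $\varepsilon>0$ there is a finite $L \subseteq G$ with the
following property. For all finite sets $E_1,\ldots,E_m \subseteq G$ with
$E_iL \cap E_l=\emptyset$ for $i \neq l$, and all points
$p_1,\ldots,p_m$, there is a point $p$ such that $g^{-1}p$ is within
$\varepsilon$ of $g^{-1}p_i$ for all $i$ and all $g \in E_i$. For
subshifts this is the same as strong irreducibility.

\begin{theorem}
  \label{thm:amenable}
  For a countable group $G$ the following are equivalent.
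  \begin{enumerate}
  \item $G$ is amenable.
  \item Every shift of finite type over $G$ whose gap is $O(\log n)$, for
    some $S$, has an invariant probability measure.
  \item Every action of $G$ on a non-empty compact metric space with weak
    specification has an invariant probability measure.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Every action of an amenable group on a non-empty compact space has an
  invariant probability measure, so (1) implies (2) and (3). If $G$ is
  not amenable, then $X$ violates (2), by Claim~\ref{clm:no-measure} and
  Proposition~\ref{prop:gap}.

  To see that $K$ violates (3), fix a compatible metric and an
  $\varepsilon>0$. Choose a finite $W \subseteq G$ containing $1$ and a
  $\delta>0$ so that two points of $K$ are within $\varepsilon$ whenever
  their coordinates over $W$ differ by at most $\delta$. Choose $R$ with
  $4 \cdot 2^{-R/2} \leq \delta$, and let $L=WS^RW^{-1}$. If
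  $E_iL \cap E_l=\emptyset$ for $i \neq l$, then the sets $E_iW$ are at
  mutual distance more than $R$. Proposition~\ref{prop:fractional},
  applied to these sets, gives the required point.
\end{proof}

We now turn to the optimality of the logarithm. In a free group $\Gamma$
of finite rank $r \geq 2$, let $T$ be the set of free generators and
their inverses. Let $B_k$ and $\Sigma_k$ be the ball and the sphere of
radius $k$ in the Cayley tree. For $t \in T$, let $W_t^k$ be the set of
reduced words that begin with $t$ and have length between $1$ and $k$.

In a finitely generated group, the standard word metric is at most a
constant multiple of the metric defined by any finite $S$. So from here
on we may measure sublogarithmic gaps in the standard metric. We use them
only through the following observation.

\begin{claim}
  \label{clm:scale}
  If $\gamma$ is sublogarithmic, then for all $C>1$ there is a positive
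  integer $k$ such that $\gamma(\lfloor C^{k+1} \rfloor) \leq k-C$.
\end{claim}
\begin{proof}
  There are arbitrarily large $n$ with $\gamma(n) \leq \frac12 \log_C n$.
  For such an $n$ let $k = \lfloor \log_C n \rfloor - 1$, and use that
  $\gamma$ is non-decreasing.
\end{proof}

Let $Y$ be a shift of finite type over $\Gamma$ with a sublogarithmic
gap, defined by patterns on $B_m$. Let $\Omega$ be the set of patterns on
$B_m$ that occur in $Y$. For $y \in Y$ define
$\hat y \in \Omega^\Gamma$ by $\hat y(g) = (g^{-1}y)|_{B_m}$. For
$t \in T$ and $a,b \in \Omega$, let $M_t(a,b)=1$ if some $y \in Y$ has
$\hat y(1)=a$ and $\hat y(t)=b$, and let $M_t(a,b)=0$ otherwise. Then
$M_{t^{-1}}$ is the transpose of $M_t$, and no row of $M_t$ is zero.

Call an $\Omega$-labeling $\omega$ of a subtree {\em allowed} if
$M_t(\omega(g),\omega(gt))=1$ along each of its edges. Every allowed
labeling of a subtree extends, one vertex at a time, to an allowed
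labeling of $\Gamma$. Since balls in the tree are connected, the map
$y \mapsto \hat y$ identifies $Y$ with the set of allowed labelings of
$\Gamma$.

The sets $B_m$ and $\Sigma_kB_m$ are at distance at least $k-2m$, and
their total size is at most exponential in $k$. By Claim~\ref{clm:scale}
we can fix a $k$ for which they can be glued. That is,
\begin{equation}
  \label{eq:bubble}
  \begin{gathered}
    \text{for all $a \in \Omega$ and $y \in Y$ there is a $z \in Y$}\\
    \text{with $\hat z(1)=a$ and $\hat z = \hat y$ on $\Sigma_k$.}
  \end{gathered}
\end{equation}

We look for an invariant Markov chain on the tree, using the boundary
law equations of Zachary~\cite{Zachary}. For a family $u=(u_t)_{t \in T}$
of positive functions on $\Omega$, define another such family by
\begin{align*}
  (\Phi u)_t(a) = \sum_{b \in \Omega} M_t(a,b)
  \prod_{t' \neq t^{-1}} u_{t'}(b).
\end{align*}

\begin{proposition}
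  \label{prop:boundary-law}
  There are a positive family $u$ and constants $\lambda_t>0$ such that
  $(\Phi u)_t = \lambda_t u_t$ for all $t \in T$.
\end{proposition}
\begin{proof}
  By induction on $k$,
  \begin{align*}
    (\Phi^k u)_t(a) = \sum_{\omega} \;
    \prod_{g \in W_t^k \cap \Sigma_k} \;
    \prod_{t' \,:\, gt' \in \Sigma_{k+1}} u_{t'}(\omega(g)),
  \end{align*}
  where $\omega$ ranges over the allowed labelings of
  $\{1\} \cup W_t^k$ with $\omega(1)=a$. Each summand depends only on the
  restriction of $\omega$ to $W_t^k \cap \Sigma_k$. By~\eqref{eq:bubble},
  the set of restrictions that occur is the same for every $a$. Each of
  them occurs at least once and at most $N=|\Omega|^{|B_k|}$ times. Hence
  \begin{align*}
    (\Phi^k u)_t(a) \leq N\,(\Phi^k u)_t(a')
  \end{align*}
  for all $u$, $t$, $a$ and $a'$.

  Identify two families when each $u_t$ is changed by a positive scalar,
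  and take logarithms. Then $\Phi$ induces a continuous map of the
  Euclidean space $(\R^\Omega/\R)^T$ to itself, whose $k$-th iterate has
  bounded image. Browder's asymptotic fixed point
  theorem~\cite{Browder} implies that a continuous self-map of a
  Euclidean space has a fixed point whenever one of its iterates has
  bounded image. A fixed point is the family we want.
\end{proof}

\begin{theorem}
  \label{thm:free}
  Over a free group of finite rank at least two, every shift of finite
  type with a sublogarithmic gap has an invariant probability measure,
  while some shift of finite type with gap $O(\log n)$ has none.
\end{theorem}
\begin{proof}
  The second assertion is part of Theorem~\ref{thm:amenable}. For the
  first, take $u$ from Proposition~\ref{prop:boundary-law}. Define
  probability measures $\pi$ on $\Omega$ and $\nu_t$ on $\Omega^2$ by
  \begin{align*}
    \pi(a) &\propto \prod_{t \in T} u_t(a),\\
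    \nu_t(a,b) &\propto M_t(a,b) \prod_{t' \neq t} u_{t'}(a)
    \prod_{t' \neq t^{-1}} u_{t'}(b).
  \end{align*}
  The equation $(\Phi u)_t=\lambda_tu_t$ says that the first marginal of
  $\nu_t$ is $\pi$. Since $\nu_t(a,b)=\nu_{t^{-1}}(b,a)$, so is the
  second.

  Consider the Markov chain indexed by the tree that has law $\pi$ at the
  identity and transition probabilities $\nu_t(a,b)/\pi(a)$ from $g$ to
  $gt$. On any finite subtree, it gives a labeling $\omega$ the
  probability
  \begin{align*}
    \prod_{\text{edges } \{g,gt\}} \nu_t(\omega(g),\omega(gt))
    \prod_{\text{vertices } g} \pi(\omega(g))^{1-\deg g},
  \end{align*}
  with degrees taken in the subtree. This expression does not refer to a
  root, so the chain is $\Gamma$-invariant. It is supported on allowed
  labelings, and hence on $Y$.
\end{proof}

The last argument relies on the fact that finite sets separate a tree,
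which fails in a product of two trees. There we use an Euler
characteristic cancellation instead, with the same coefficients as in
Bowen's $f$-invariant~\cite{Bowen}.

Let $s_1,\ldots,s_r$ be the free generators of $\Gamma$. Set
$C_0=\{1\}$ and $c_0=1-2r$, and for $1 \leq i \leq r$ set
$C_i=\{1,s_i\}$ and $c_i=1$. Let $V_i$ be the $k$-neighborhood of $C_i$,
for some $k \geq 1$. For $t \in T$, let $\partial_t$ be the set of edges
directed from $W_t^k \cap \Sigma_k$ to $\Sigma_{k+1}$. Each edge $(g,gt)$
that leaves $C_i$ determines a {\em cap} $g\partial_t$, which we say has
type $t$. The caps partition the edges leaving $V_i$, and distinct caps
of $V_i$ are at distance at least $2k$ from each other. Let $n_i(t)$ be
the number of caps of $V_i$ of type $t$.

\begin{claim}
  \label{clm:euler}
  We have $\sum_i c_i\,n_i(t)=0$ for every $t \in T$, and
  $\sum_i c_i\,|V_i|=1$.
\end{claim}
\begin{proof}
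  We have $n_0(t)=1$. For $i \geq 1$, the number $n_i(t)$ is $1$ if
  $t=s_i^{\pm 1}$ and $2$ otherwise. So the first sum is
  $(1-2r)+1+2(r-1)=0$. Since
  $|V_i| = |C_i| + \sum_t n_i(t)\,|W_t^k|$, the second sum equals
  $\sum_i c_i|C_i| = (1-2r)+2r = 1$.
\end{proof}

\begin{theorem}
  \label{thm:product}
  Let $G=\Gamma \times \Gamma'$ be a product of two free groups of finite
  rank at least two, and let $Z$ be a subshift over $G$ with a
  sublogarithmic gap. Then there is an invariant, finitely additive,
  real-valued measure $\mu$ on the clopen subsets of $Z$ with
  $\mu(Z)=1$. In particular, $Z$ cannot be partitioned into finitely
  many clopen sets whose translates partition two copies of $Z$.
\end{theorem}
\begin{proof}
  Suppose that there is no such $\mu$. By linear algebra, the constant
  function $1$ is then in the span of the functions
  $\varphi - \varphi \circ g$, with $\varphi \colon Z \to \R$ locally
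  constant and $g \in G$. The same span is obtained when $g$ ranges only
  over the free generators $s$ of the two factors. So
  \begin{align*}
    1 = \sum_s (\varphi_s - \varphi_s \circ s)
  \end{align*}
  for some locally constant functions $\varphi_s$.

  For $z \in Z$, define an antisymmetric function on the directed edges
  of the Cayley graph by $f_z(g,gs)=\varphi_s(g^{-1}z)$. It is a flow in
  which the net outflow from every vertex is $1$. It depends
  equivariantly on $z$, and there is an $m$ such that its value on an
  edge depends only on the values of $z$ within distance $m$ of that
  edge.

  Let $V_i,c_i$ and $V'_j,c'_j$ be the sets and coefficients defined
  above for $\Gamma$ and $\Gamma'$, with the same $k$ in both factors.
  Let $\alpha_{ij}(z)$ be the flow out of $V_i \times V'_j$ along edges
  in the $\Gamma$ direction, and $\beta_{ij}(z)$ the flow out along edges
  in the $\Gamma'$ direction. Their sum is $|V_i|\,|V'_j|$ for every $z$.
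  Setting $\alpha_{ij}=\min_z \alpha_{ij}(z)$ and
  $\beta_{ij}=\max_z \beta_{ij}(z)$, we get
  \begin{align}
    \label{eq:volume}
    \alpha_{ij} + \beta_{ij} = |V_i|\,|V'_j|.
  \end{align}

  Now $\beta_{ij}(z)$ is a sum over the caps $\kappa$ of $V'_j$ of the
  flow through $V_i \times \kappa$. The summands depend on the values of
  $z$ on finite sets that are at mutual distance at least $2k-2m$, and
  whose total size is at most exponential in $k$. The same is true of
  $\alpha_{ij}(z)$ and the caps of $V_i$. By Claim~\ref{clm:scale} we can
  choose $k$ so that, for all $i$ and $j$, these sets can be glued, one
  after another.

  The summands of $\beta_{ij}(z)$ can therefore be maximized
  simultaneously. Since $Z$ is invariant under $\Gamma'$, the maximal
  flow through $V_i \times \kappa$ depends only on $i$ and the type of
  $\kappa$. Claim~\ref{clm:euler} then gives
  $\sum_j c'_j \beta_{ij}=0$ for every $i$. In the same way,
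  $\sum_i c_i \alpha_{ij}=0$ for every $j$. Multiply~\eqref{eq:volume} by
  $c_ic'_j$ and sum over $i$ and $j$. By Claim~\ref{clm:euler} once more,
  \begin{align*}
    0 = \Big(\sum_i c_i\,|V_i|\Big)\Big(\sum_j c'_j\,|V'_j|\Big) = 1,
  \end{align*}
  a contradiction. So $\mu$ exists. A partition as in the last assertion
  would give $\mu(Z)=2\mu(Z)$, which is impossible.
\end{proof}

\end{document}
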